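\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Allee effect and protection zone: a short proof]
{A short proof of the spreading trichotomy for a reaction-diffusion model with strong Allee effect and a protection zone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A population with bistable growth can be rescued by a bounded zone in which its growth is monostable. Du, Peng and Sun found two critical lengths of the zone that decide which of vanishing, transition and spreading can occur. We give a short, self-contained proof of their theorem, for both connected and separate zones. A reflection traps every non-spreading solution under a fixed decaying profile, and Gronwall's inequality in the space variable, combined with the decay of the energy, shows that such a solution has a single limit. The proof needs no zero number, no classification of steady states and no spectral theory. It also shows that the convergence in the transition case is uniform.
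\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
A population is subject to a strong Allee effect when its growth rate is negative at low density. The usual model on the line is $u_t=u_{xx}+g(u)$, where $g$ is \emph{bistable}: for some $\theta\in(0,1)$,
\begin{equation}\label{bi}
\begin{gathered}
g(0)=g(\theta)=g(1)=0,\qquad g'(0)<0,\qquad \int_0^1g>0,\\
g<0\ \text{ on }(0,\theta)\cup(1,\infty),\qquad g>0\ \text{ on }(\theta,1).
\end{gathered}
\end{equation}
We write $\theta^*$ for the number in $(\theta,1)$ with $\int_0^{\theta^*}g=0$. In this model small populations die out and large ones spread \cite{AW,FM}. The threshold between the two is sharp, by work of Zlato\v{s} \cite{Zla} and of Du and Matano \cite{DM}.

Du, Peng and Sun \cite{DPS} added a protection zone, where growth follows a \emph{monostable} law:
\begin{equation}\label{mono}
f(0)=f(1)=0<f'(0),\qquad f>0\ \text{ on }(0,1),\qquad f<0\ \text{ on }(1,\infty).
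\end{equation}
As they do, we assume throughout that
\begin{equation}\tag{H}
f\text{ and }g\text{ are globally Lipschitz, and }g<f\text{ on }(0,1).
\end{equation}
Their further conditions $f'(1)<0$ and $g'(1)<0$ will not be needed. For $0\le L_1<L_2$ put
\[
L=L_2-L_1,\qquad Z=\{x:L_1\le|x|\le L_2\},\qquad
F(x,v)=\begin{cases}f(v),&x\in Z,\\ g(v),&x\notin Z.\end{cases}
\]
The zone $Z$ is \emph{connected} if $L_1=0$ and \emph{separate} if $L_1>0$. We keep $L_1$ fixed and regard $L$ as the parameter. The model is
\begin{equation}\label{p}
\begin{cases}
u_t=u_{xx}+F(x,u),&t>0,\ x>0,\\
u_x(t,0)=0,&t>0,\\
u(0,x)=u_0(x),&x\ge0,
\end{cases}
\end{equation}
with $u$ and $u_x$ continuous across the ends of the zone. The datum lies in the set $X^+$ of nonnegative, compactly supported functions in $L^\infty(0,\infty)$. Later work has treated Robin boundary conditions \cite{Sun}, bounded habitats \cite{JPW} and two unbounded patches \cite{HLZ}.

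\subsection{The main results}
A \emph{ground state} is a positive $C^1$ solution of
\[
U''+F(x,U)=0\ \text{ for a.e. }x>0,\qquad U'(0)=0,\qquad U(\infty)=0.
\]
For a solution $u$ of \eqref{p} we speak, as $t\to\infty$, of
\begin{itemize}
\item \emph{vanishing} if $u\to0$ uniformly;
\item \emph{spreading} if $u\to1$ locally uniformly;
\item \emph{transition} if $u$ converges uniformly to a ground state.
\end{itemize}
In \cite{DPS}, transition requires only locally uniform convergence.

Let $u_\sigma$ be the solution with $u_0=\phi_\sigma$, where the family $(\phi_\sigma)_{\sigma>0}\subset X^+$ satisfies
\begin{itemize}
\item[$(\Phi_1)$] $\sigma\mapsto\phi_\sigma$ is continuous into $L^\infty$;
\item[$(\Phi_2)$] $\phi_{\sigma_1}\le\phi_{\sigma_2}$ and $\phi_{\sigma_1}\not\equiv\phi_{\sigma_2}$ when $\sigma_1<\sigma_2$;
\item[$(\Phi_3)$] $\|\phi_\sigma\|_\infty\to0$ as $\sigma\to0$.
\end{itemize}
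Only for the finiteness of the thresholds do we use the growth condition
\begin{itemize}
\item[$(\Phi_4)$] $\sup_{y\ge0}\int_y^{y+1}\phi_\sigma\to\infty$ as $\sigma\to\infty$.
\end{itemize}
All four conditions hold for $\phi_\sigma=\sigma\phi$ with $0\not\equiv\phi\in X^+$. For the connected zone set
\[
L_*=\frac1{\sqrt{f'(0)}}\arctan\sqrt{-\frac{g'(0)}{f'(0)}},\qquad
L^*=\sup\{L>0:\text{ a ground state exists}\}.
\]
The following is the main theorem of \cite{DPS}, Theorem 1.1 there.

\begin{thm}\label{main}
Let $L_1=0$ and assume $(\Phi_1)$--$(\Phi_3)$. Then $L_*\le L^*$, and:
\begin{itemize}
\item[(I)] If $0<L<L_*$, there are $0<\sigma_*\le\sigma^*\le\infty$ such that $u_\sigma$ vanishes for $\sigma<\sigma_*$, is a transition solution for $\sigma_*\le\sigma\le\sigma^*$, and spreads for $\sigma>\sigma^*$.
\item[(II)] If $L_*<L<L^*$, there is $0<\sigma^*\le\infty$ such that $u_\sigma$ is a transition solution for $\sigma\le\sigma^*$ and spreads for $\sigma>\sigma^*$.
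\item[(III)] If $L>L^*$, then $u_\sigma$ spreads for every $\sigma>0$.
\end{itemize}
The thresholds in {\rm(I)} and {\rm(II)} are finite as soon as one $u_\sigma$ spreads, and this is the case under $(\Phi_4)$.
\end{thm}

\begin{remark}
In \cite{DPS} the thresholds are stated to be finite under $(\Phi_1)$--$(\Phi_3)$ alone, but the proof of Lemma 3.8 there tacitly assumes that $\phi_\sigma$ becomes large. Some condition of this kind is necessary. Indeed, if $L<L_*$, the datum $\varepsilon\mathbf 1_{[0,1]}$ leads to vanishing for small $\varepsilon>0$. So does every member of the family $\phi_\sigma=\frac{\varepsilon\sigma}{1+\sigma}\mathbf 1_{[0,1]}$, which satisfies $(\Phi_1)$--$(\Phi_3)$.
\end{remark}

The same proof gives the companion result \cite[Theorem 1.3]{DPS}. For fixed $L_1>0$, let $\tilde L^*$ be the supremum of the lengths $L$ that admit a ground state, and let
\[
\tilde L_*=L_*+\frac1{\sqrt{f'(0)}}\arctan\Big(\sqrt{-\frac{g'(0)}{f'(0)}}\,\tanh\big(L_1\sqrt{-g'(0)}\big)\Big).
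\]

\begin{thm}\label{main2}
For $L_1>0$, Theorem \ref{main} holds with $\tilde L_*,\tilde L^*$ in place of $L_*,L^*$.
\end{thm}

The hard part of these theorems is that every solution converges. In \cite{DPS} this is sketched as an adaptation of the zero-number analysis of \cite{DM}, and the limits are identified from a phase-plane list of all steady states. The remaining steps there use two decay estimates and quote results on a half-line problem and on principal eigenvalues in unbounded domains.

Here convergence follows from two elementary facts. A solution that ever reaches the level $\theta^*$ at one particular distant point must spread (Lemma \ref{trap}). And if a solution agrees with a ground state at $x=0$ at some instant, then its energy exceeds that of the ground state by at most $C\|u_t\|_{L^2}^2$ (Lemma \ref{shoot}). The decay estimates become unnecessary once a small constant is added to the eigenfunction (Lemma \ref{van}).

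Several ideas are borrowed. The explicit eigenfunctions, the use of the bistable bump as a barrier, and the final argument with two open sets of parameters are in \cite{DPS}. Lemma \ref{spread} is classical \cite{AW,FM}. Reflection is a standard tool for compactly supported data, used for example in \cite{DM}. Excluding a continuum of limits by a quadratic energy inequality goes back to Zelenyak \cite{Ze} on bounded intervals (see also \cite{GPS}), and we integrate that inequality as in the \L ojasiewicz--Simon method \cite{HJ}. Energy methods for homogeneous threshold problems appear in \cite{MZ} for symmetric decreasing data, and in \cite{Hu,Re} under nondegeneracy or analyticity assumptions. Our contribution is to make reflection and the energy inequality work in the presence of the zone, on an unbounded domain, with merely Lipschitz reactions.

Section 2 proves the convergence theorem for both kinds of zone. Theorems \ref{main} and \ref{main2} are proved in Sections 3 and 4, and Section 5 contains closing comments.

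\section{Preliminary results}

In this section $L_1\ge0$ and $L>0$ are arbitrary. Functions on $[0,\infty)$ are extended evenly, so that \eqref{p} is an equation on $\R$. We set $f=g=0$ on $(-\infty,0)$, let $K$ be a Lipschitz constant of both, and write $\|\cdot\|$ for the norm of $L^2(0,\infty)$.

We use only the following textbook facts about semilinear heat equations with a reaction that is Lipschitz in $u$. The comparison principle holds for bounded sub- and supersolutions on $\R$ and on half-lines. Bounded nonnegative data give bounded nonnegative solutions, and for two such solutions
\begin{equation}\label{heat}
u(t)\ge e^{-Kt}e^{t\Delta}u_0,\qquad |u(t)-\tilde u(t)|\le e^{Kt}e^{t\Delta}|u_0-\tilde u_0|,
\end{equation}
where $e^{t\Delta}$ is the heat semigroup on $\R$. Comparison with the solution of $\zeta'=\max\{f(\zeta),g(\zeta)\}$, $\zeta(0)=1+\|u_0\|_\infty$, gives
\begin{equation}\label{one}
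\limsup_{t\to\infty}\|u(t)\|_\infty\le1.
\end{equation}
For $u_0\in L^2$ we have $u\in C^1((0,\infty);L^2)\cap C((0,\infty);H^2)$, and the time-one map $u_0\mapsto u(1)$ is Lipschitz from $L^2$ to $H^1$ \cite[Chapter 3]{He}. Moreover,
\begin{equation}\label{energy}
\frac d{dt}E(u(t))=-\|u_t\|^2,\qquad\text{where}\quad
E(v)=\int_0^\infty\Big(\frac12v'^2-\int_0^{v}F(x,z)\,dz\Big)dx .
\end{equation}
Finally, we use LaSalle's principle \cite[\S4.3]{He}: if $\{u(t):t\ge2\}$ is precompact in $H^1$, then its limit points as $t\to\infty$ are stationary solutions, all of energy $\lim_{t\to\infty}E(u(t))$.

\subsection{Stationary solutions}
Let $G(v)=\int_0^vg$. This function is negative on $(0,\theta^*)$ and increasing on $[\theta,1]$. Put $s=\sqrt{-2G}$ on $[0,\theta^*]$. Then $ss'=-g$, and both $s(v)/v$ and $s'(v)$ tend to $\sqrt{-g'(0)}$ as $v\to0$. Hence $s\in C^1[0,\theta/2]$, and for some $c>0$,
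\begin{equation}\label{s}
c\le s'\le 1/c\quad\text{on }[0,\theta/2].
\end{equation}
Let $V$ solve $V''+g(V)=0$, $V(0)=\theta^*$, $V'(0)=0$. It is even and satisfies $V'=-s(V)$ for $x>0$, so it is positive and decays exponentially.

Every ground state $U$ satisfies $U\le1$, since it attains its maximum on $\R$ and is strictly convex where $U>1$. On $[L_2,\infty)$ the first integral $\frac12U'^2+G(U)$ must be zero because $U(\infty)=0$. Thus $U'=-s(U)$ for large $x$, and by ODE uniqueness $U$ is a translate of $V$ on $[L_2,\infty)$. This property, which is part of the definition in \cite{DPS}, is therefore automatic.

\subsection{Spreading or confinement}
We include a proof of the classical spreading criterion, since $g$ is only Lipschitz.

\begin{lem}\label{spread}
There is $\ell>0$ such that a solution of \eqref{p} spreads if, at some time, $u\ge\theta^*$ on an interval of length $2\ell$.
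\end{lem}

\begin{proof}
Let $v^\ell$ solve $v_t=v_{xx}+g(v)$ on $\R$ with datum $\theta^*\mathbf 1_{[-\ell,\ell]}$. As $v^\ell\le1$, its translates are subsolutions of our equation by (H). In view of \eqref{one}, it suffices to find $\ell$ with $v^\ell\to1$ locally uniformly.

Fix $\beta\in(\theta^*,1)$, so that $G<G(\beta)$ on $[0,\beta)$. The solution of $q''+g(q)=0$, $q(0)=\beta$, $q'(0)=0$ has $\frac12q'^2=G(\beta)-G(q)$, so it reaches zero at a finite distance on each side. Extended by zero from there, $q$ is a subsolution. The solution of $v_t=v_{xx}+g(v)$ starting at $q$ therefore increases, locally uniformly, to a steady state $W$ with $q\le W\le1$. The first integral gives $\frac12W'^2+G(W)\ge G(W(0))\ge G(\beta)$. If $W$ took a value $b<\beta$, then $|W'|$ would be bounded away from zero on $\{W\le b\}$, and $W$ would become negative. So $W\ge\beta$. Then $W$ is concave and bounded on $\R$, hence constant, and $W\equiv1$.

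The solution of $\xi'=g(\xi)$, $\xi(0)=\theta^*$ exceeds $\beta$ at some time $T$. By \eqref{heat} for the reaction $g$, we have $v^\ell(T,\cdot)\to\xi(T)$ locally uniformly as $\ell\to\infty$. So $v^\ell(T,\cdot)\ge q$ for large $\ell$, and then $v^\ell\to1$.
\end{proof}

\begin{lem}\label{trap}
Let $u_0\in X^+$ vanish on $(h,\infty)$, where $h\ge L_2$, and put $\rho=h+2\ell$. If $u$ does not spread, then
\begin{equation}\label{tail}
u(t,x)\le V(x-\rho)\qquad\text{for all }t>0,\ x\ge\rho .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{heat}, $u(t,\rho)\to0$ as $t\to0$. Let $T\in(0,\infty]$ be the first time at which $u(t,\rho)=\theta^*=V(0)$. By comparison on $[\rho,\infty)$, the bound \eqref{tail} holds up to time $T$. Suppose that $T<\infty$.

Fix $y\in[h,\rho]$. On the half-line $x\ge(y+\rho)/2$, the reflected function $\tilde u(t,x)=u(t,y+\rho-x)$ solves
\[
\tilde u_t=\tilde u_{xx}+F(y+\rho-x,\tilde u),
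\]
while $u_t=u_{xx}+g(u)$. The two reactions differ only where $y+\rho-x\in Z$. At such points $x\ge\rho$, so for $t\le T$ we have $u\le\theta^*<1$ and $g(u)\le f(u)$. Hence $u$ is a subsolution of the equation for $\tilde u$. Also $u=\tilde u$ at the endpoint of the half-line, and $u=0\le\tilde u$ at $t=0$. Therefore
\[
u(T,y)=\tilde u(T,\rho)\ge u(T,\rho)=\theta^*.
\]
This holds for all $y\in[h,\rho]$, so $u$ spreads by Lemma \ref{spread}, a contradiction.
\end{proof}

\subsection{The convergence theorem}
The next estimate takes the place of the zero number.

\begin{lem}\label{shoot}
Fix $R\ge L_2$. Let $v,U\in H^2(0,\infty)$ take values in $[0,\theta/2]$ on $[R,\infty)$, and suppose that
\[
U''+F(x,U)=0,\qquad v(0)=U(0),\qquad v'(0)=U'(0)=0.
\]
Then $E(v)-E(U)\le C\|v''+F(x,v)\|^2$, where $C$ depends only on $R$, $f$ and $g$.
\end{lem}

\begin{proof}
Put $w=v-U$ and $r=v''+F(x,v)$. Since $\int_0^\infty U'w'=\int_0^\infty F(x,U)w$,
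\[
E(v)-E(U)=\int_0^\infty\Big(\frac12w'^2-\int_U^v\big(F(x,z)-F(x,U)\big)dz\Big)dx
\le\frac12\|w'\|^2+\frac K2\|w\|^2 .
\]
So it suffices to show that $\|w\|_{H^1}\le C\|r\|$. We have $|w''|\le K|w|+|r|$ and $w(0)=w'(0)=0$, so Gronwall's inequality gives
\begin{equation}\label{gron}
|w|+|w'|\le C\|r\|\quad\text{on }[0,R].
\end{equation}

On $(R,\infty)$, with $L^2$ norm $\|\cdot\|_R$, we split the equation into two first-order ones. As $ss'=-g$, the function $p=v'+s(v)\in H^1(R,\infty)$ satisfies
\[
p'=s'(v)\,p+r .
\]
Multiplying by $p$, integrating and using \eqref{s}, we get $\frac12p(R)^2+c\|p\|_R^2\le\|r\|\,\|p\|_R$. Hence $\|p\|_R\le\|r\|/c$. The same computation for $U$ gives $U'+s(U)=0$, so
\[
w'+s(v)-s(U)=p .
\]
Multiplying by $w$ and integrating, we get $c\|w\|_R^2\le\frac12w(R)^2+\|p\|_R\|w\|_R$. With \eqref{gron} this yields $\|w\|_R\le C\|r\|$, and then $\|w'\|_R\le\|p\|_R+\|w\|_R/c\le C\|r\|$.
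\end{proof}

\begin{thm}\label{conv}
If $u_0\in X^+$ and $u$ does not spread, then $u(t)$ converges in $H^1$, and hence uniformly, either to $0$ or to a ground state.
\end{thm}

\begin{proof}
By \eqref{tail}, the bounded solution $u$ is bounded in $L^2$. Applying the time-one map, we see that it is bounded in $H^1$ for $t\ge1$. By Rellich's theorem and \eqref{tail}, $\{u(t):t\ge1\}$ is precompact in $L^2$, and so $\{u(t):t\ge2\}$ is precompact in $H^1$.

Let $\omega$ be its set of limit points as $t\to\infty$. By LaSalle's principle, each $U\in\omega$ is a nonnegative stationary solution in $H^2$ of energy $E_\infty=\lim E(u(t))$. By ODE uniqueness, $U$ is determined by $U(0)$, and it is either zero or positive everywhere, that is, a ground state. It remains to prove that $u(t,0)$ converges.

Suppose not, and choose $\liminf u(t,0)<b_1<b_2<\limsup u(t,0)$. Each value in $[b_1,b_2]$ is taken by $u(t,0)$ at arbitrarily large times, so it equals $U(0)$ for some $U\in\omega$. Choose $R\ge\rho$ with $V(R-\rho)\le\theta/2$. By \eqref{tail}, Lemma \ref{shoot} applies to $v=u(t)$ and the matching $U\in\omega$, and gives
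\[
e(t):=E(u(t))-E_\infty\le C\|u_t\|^2\qquad\text{whenever }u(t,0)\in[b_1,b_2].
\]
Here $e(t)>0$, since otherwise $u$ would be stationary from some time on. At these times \eqref{energy} yields
\[
-\frac{d}{dt}\sqrt e=\frac{\|u_t\|^2}{2\sqrt e}\ge\frac{\|u_t\|}{2\sqrt C}.
\]
Take intervals $[t_n,t_n']$, with $t_n\to\infty$, during which $u(t,0)$ goes from $b_1$ to $b_2$ without leaving $[b_1,b_2]$. Then $w_n=u(t_n')-u(t_n)$ satisfies
\[
\|w_n\|\le\int_{t_n}^{t_n'}\|u_t\|\,dt\le2\sqrt{Ce(t_n)}\to0 .
\]
Since $\|w_n'\|$ is bounded, $(b_2-b_1)^2=w_n(0)^2\le2\|w_n\|\,\|w_n'\|\to0$, a contradiction.
\end{proof}

\section{The connected zone: proof of Theorem \ref{main}}

In this section $L_1=0$.

\subsection{The eigenfunction}
Let $a(x)=f'(0)$ on $Z$ and $a(x)=g'(0)$ elsewhere.

\begin{lem}\label{eigen}
There are a number $\lambda<-g'(0)$ with the sign of $L_*-L$, and an even, positive, exponentially decaying function $\varphi\in H^2(\R)$, such that $-\varphi''-a\varphi=\lambda\varphi$.
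\end{lem}

\begin{proof}
For $-f'(0)<\lambda<-g'(0)$ put
\begin{equation}\label{km}
k=\sqrt{f'(0)+\lambda},\qquad m=\sqrt{-g'(0)-\lambda}.
\end{equation}
As $\lambda$ increases, $k^{-1}\arctan(m/k)$ decreases strictly and continuously from $\infty$ to $0$, and it equals $L_*$ at $\lambda=0$. Choose the $\lambda$ at which it equals $L$. Take $\varphi=\cos kx$ on $[0,L]$ and $\varphi=e^{-m(x-L)}\cos kL$ on $[L,\infty)$. This function is positive because $kL<\pi/2$, and it is $C^1$ because $\tan kL=m/k$.
\end{proof}

\subsection{Conditions for vanishing}

\begin{lem}\label{van}
Let $u$ solve \eqref{p} with $0\not\equiv u_0\in X^+$.
\begin{itemize}
\item[(i)] If $L<L_*$, there is $\delta>0$, independent of $u$, such that $u$ vanishes if $\|u(t_0)\|_\infty<\delta$ for some $t_0\ge0$.
\item[(ii)] If $L>L_*$, then $u$ does not vanish.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\delta_0>0$ such that $|F(x,v)-a(x)v|\le\frac14|\lambda|v$ for $0\le v\le\delta_0$.

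(i) Here $0<\lambda<-g'(0)$. For a small constant $\eta>0$, the function $\psi=\varphi+\eta$ satisfies
\[
-\psi''-a\psi=\lambda\varphi-a\eta\ge\tfrac12\lambda\psi .
\]
This holds outside $Z$ because $-a>\lambda$ there, and on $Z$ because $\min_Z\varphi>0$. Hence $\varepsilon e^{-\lambda(t-t_0)/4}\psi$, with $\varepsilon=\delta_0/\|\psi\|_\infty$, is a supersolution for $t\ge t_0$. Take $\delta=\varepsilon\eta$.

(ii) Here $\lambda<0$. If $u$ vanished, the positive function $I(t)=\int_0^\infty u\varphi\,dx$ would tend to zero. But once $u\le\delta_0$,
\[
I'=\int_0^\infty\big(u\varphi''+F(x,u)\varphi\big)dx\ge\tfrac34|\lambda|\,I>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\Sigma_0$ and $\Sigma_1$ be the sets of $\sigma>0$ for which $u_\sigma$ vanishes and spreads, respectively. By Theorem \ref{conv}, every other $\sigma$ gives transition. By \eqref{heat} and $(\Phi_1)$, the map $\sigma\mapsto u_\sigma(t)$ is continuous into $L^\infty$ for each $t$, and by $(\Phi_2)$ it is nondecreasing. Also $\phi_\sigma\not\equiv0$ by $(\Phi_2)$.

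By Lemma \ref{spread}, $\sigma\in\Sigma_1$ if and only if $u_\sigma(t,\cdot)>\theta^*$ on $[0,2\ell]$ for some $t>0$. This condition is open and persists when $\sigma$ increases, so $\Sigma_1=(\sigma^*,\infty)$ with $\sigma^*\in[0,\infty]$. By \eqref{heat} there is $c_0>0$, independent of $\sigma$ and $y\ge0$, such that
\[
u_\sigma(1,x)\ge c_0\int_y^{y+1}\phi_\sigma\qquad\text{for }x\in[y,y+2\ell].
\]
Hence $(\Phi_4)$ and Lemma \ref{spread} give $\sigma^*<\infty$.

\smallskip
(I) Let $L<L_*$. By Lemma \ref{van}(i), $\sigma\in\Sigma_0$ if and only if $\|u_\sigma(t)\|_\infty<\delta$ for some $t\ge0$. This condition is open, persists when $\sigma$ decreases, and holds for small $\sigma$ by $(\Phi_3)$. So $\Sigma_0=(0,\sigma_*)$ with $0<\sigma_*\le\sigma^*$, which proves (I).

For the family $\sigma\mathbf 1_{[0,1]}$ the threshold $\sigma^*$ is finite, and $u_{\sigma^*}$ is a transition solution. Thus a ground state exists for every $L<L_*$, and so $L_*\le L^*$.

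\smallskip
(II) Let $L_*<L<L^*$. Then $\Sigma_0=\emptyset$ by Lemma \ref{van}(ii), and we need only show that $\sigma^*>0$. Some length $L'>L$ admits a ground state $U$. Since $U\le1$, it is a supersolution for the length $L$ by (H). For $\sigma\le1$ the support of $\phi_\sigma$ lies in that of $\phi_1$, so $(\Phi_3)$ gives $\phi_\sigma\le U$ for small $\sigma$. Then $u_\sigma\le U$ for all time, and $u_\sigma$ does not spread.

\smallskip
(III) Let $L>L^*$. Vanishing is excluded by Lemma \ref{van}(ii), since $L^*\ge L_*$. Transition is excluded because there is no ground state. So every $u_\sigma$ spreads. \qed

\section{The separate zone: proof of Theorem \ref{main2}}

Section 3 used the assumption $L_1=0$ only in the proof of Lemma \ref{eigen}. It therefore suffices to prove that lemma for $L_1>0$, with $\tilde L_*$ in place of $L_*$.

With $k,m$ as in \eqref{km}, put $\gamma=\arctan\big(\frac mk\tanh mL_1\big)$. As $\lambda$ increases, $k^{-1}\big(\gamma+\arctan\frac mk\big)$ decreases strictly and continuously from $\infty$ to $0$, and it equals $\tilde L_*$ at $\lambda=0$. Choose the $\lambda$ at which it equals $L$, and set
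\[
\varphi(x)=\begin{cases}
\cosh mx,&0\le x\le L_1,\\
A\cos\big(k(x-L_1)-\gamma\big),&L_1\le x\le L_2,\\
Be^{-mx},&x\ge L_2.
\end{cases}
\]
The argument of the cosine runs from $-\gamma$ to $\arctan\frac mk$, inside $(-\frac\pi2,\frac\pi2)$. So suitable constants $A,B>0$ make $\varphi$ positive and continuous. On both sides of $L_1$ the quotient $\varphi'/\varphi$ has the limit $m\tanh mL_1$, and on both sides of $L_2$ it has the limit $-m$. Hence $\varphi$ is $C^1$ and has the required properties. \qed

\medskip
Although the theorems do not depend on it, we record that case (III) does occur.

\begin{prop}\label{finite}
For any $L_1\ge0$, every ground state satisfies $U<\theta^*$. Consequently $L^*,\tilde L^*\le\pi/\kappa$, where $\kappa>0$ is given by $\kappa^2=\inf_{0<v\le\theta^*}f(v)/v$.
\end{prop}

\begin{proof}
The even function $U$ attains its maximum $\beta$ at some $x_0\le0$. We know that $\beta\le1$, and $\beta\ne1$ by ODE uniqueness. Suppose that $\beta\ge\theta^*$. Then $U$ is strictly concave near $x_0$. Let $(x_0,x_1)$ be the maximal interval on which $U'<0$. There $H=\frac12U'^2+G(U)$ satisfies
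\[
H'=U'\big(g(U)-F(x,U)\big)\ge0,\qquad H(x_0)=G(\beta)\ge0 .
\]
A finite $x_1$ would give $H(x_1)=G(U(x_1))<G(\beta)$, so $x_1=\infty$. Then $H$ increases strictly on $(L_1,L_2)$, which contradicts $H(L_2)=0$. Thus $U<\theta^*$. It follows that $U''+\kappa^2U\le0<U$ on $(L_1,L_2)$, and Sturm's comparison theorem gives $L\le\pi/\kappa$.
\end{proof}

\begin{remark}
Proposition 3.10 of \cite{DPS} states the bound $L^*\le\int_0^{\theta^*}\big(2\int_r^{\theta^*}f\big)^{-1/2}dr$, which requires a further assumption on $f$. To see this, take $g=v(v-\theta)(1-v)$ with $\theta<\frac12$ and $f=v(v+\frac1n)(1-v)$ on $[0,1]$, both continued along their tangents beyond $1$. As $n\to\infty$ the integral stays bounded, whereas $L^*\ge L_*=\sqrt n\arctan\sqrt{n\theta}\to\infty$.
\end{remark}

\section{Conclusion}

The classification of Du, Peng and Sun rests on two features of the zone. It is bounded and favourable, which forces every population that does not spread to stay localized and settle at a single equilibrium. And its geometry enters through one explicit eigenfunction, which decides whether extinction is possible. In particular, the inequality $L_*<\tilde L_*$, on which they base their preference for a connected zone, can be read off from the formula for $\tilde L_*$.

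Theorem \ref{conv} holds at the critical lengths as well, but we have not determined which alternatives occur there. Nor have we addressed the question, raised in \cite{DPS}, of when $\sigma_*=\sigma^*$.

\end{document}
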